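\documentclass[11pt,a4paper]{amsart}
\usepackage[all]{xy}

\newcommand{\ie}{{\em i.e.}\ }
\newcommand{\cf}{{\em cf.}\ }

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\overset{L}{\otimes}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ct}{{\mathcal T}}

\begin{document}

\title{On triangulated orbit categories and cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.~Keller's theorem that suitable orbit
categories of the bounded derived category of a hereditary category are
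canonically triangulated. By averaging, each morphism of the orbit
category is a retract of a morphism of a large finite cyclic cover, and
the cone of the latter is obtained by forming finitely many cones in the
derived category. The proof also shows that one of the three hypotheses
of the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

Let $F$ be an autoequivalence of a triangulated category $\ct$ with
suspension functor $S$. One obtains the {\em orbit category} $\ct/F$ by
keeping the objects of $\ct$ and enlarging the morphism spaces to
\[
(\ct/F)(X,Y)=\bigoplus_{w\in\Z}\ct(X,F^wY).
\]
We call the elements of the summand indexed by $w$ {\em homogeneous of
weight $w$}. A morphism with several non zero homogeneous components has
no evident cone, and $\ct/F$ need not be triangulated. B.~Keller
\cite{Keller05} proved that it is triangulated if $\ct$ is the bounded
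derived category of a hereditary category and $F$ is a standard
equivalence subject to certain finiteness conditions. His theorem
provides the triangulated structure on the cluster categories of
\cite{BMRRT06}. For powers of the suspension functor, there are direct
arguments using periodic complexes, due to Peng and Xiao
\cite{PengXiao97} for $F=S^2$ and hereditary algebras and to T.~Stai
\cite{Stai15} for iterated tilted algebras. In the general case, the only
proof we know of is the original one.

That proof embeds $\ct/F$ in a triangulated category and shows that it is
closed under cones there. The first step is formal and we keep it. For
the second, Keller sends a cone to the unbounded derived category by a
right adjoint, extends the hereditary $t$-structure to unbounded
complexes, decomposes the resulting object into an infinite sum of
indecomposables, groups these into finitely many $F$-orbits and recovers
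the cone from representatives of the orbits.

We replace all of this with a finite computation in the subcategory
$\ct/F^n\subset\ct/F$ of the morphisms whose weights are multiples of an
integer $n$. Fix $X$ and let $n$ be large. Then each morphism of
$\ct/F^n$ which starts in a translate $F^iX$ is isomorphic to a morphism
of $\ct$, and so has a cone in $\ct/F$. By the octahedral axiom, so does
each morphism of $\ct/F^n$ which starts in
$X\oplus FX\oplus\dots\oplus F^{n-1}X$. If $n$ is invertible in the
ground field, each morphism $X\to Y$ of $\ct/F$ is a retract of such a
morphism. Since idempotents split in $\ct/F$, the theorem follows.

After recording our sources in section~\ref{s:acknowledgments}, we
illustrate the method in section~\ref{s:examples} and state the theorem
in section~\ref{s:main-theorem}. The proof occupies
sections~\ref{s:ambient} and~\ref{s:cones}; it invokes no result of
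\cite{Keller05}. In section~\ref{s:hereditary}, we note that it also
covers the version of the theorem for hereditary categories which need
not be derived equivalent to module categories.

\section{Acknowledgments}
\label{s:acknowledgments}

The theorem, the dg orbit category and the plan of proving closure under
cones in an ambient category are due to Keller \cite{Keller05}. The
averaging argument is Maschke's. It is a basic tool for skew group
algebras \cite{ReitenRiedtmann85} and for finite group actions on
triangulated categories \cite{Elagin14}, \cf also \cite{Balmer11}. The
passage between gradings and covers is explained in
\cite{CibilsMarcos06}, and the factorization of the projection through
$\ct/F^n$ appears in \cite[3.2]{ChenYang25}. C.~Amiot and S.~Oppermann
\cite[section~4]{AmiotOppermann13} lift gradings of modules from a large
cyclic group to $\Z$ in their study of the image of the derived category
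in a generalized cluster category; lemma~\ref{ss:lifting} is similar in
spirit. The bound in lemma~\ref{ss:bound} plays the part of local
support-finiteness in the density theorem of
Dowbor-Lenzing-Skowro\'nski \cite{DLS86}. Lemma~\ref{ss:idempotents} is
essentially known, \cf \cite{GordonGreen82} and
\cite[Prop.~1.2]{BMRRT06}; we include a proof.

\section{Examples}
\label{s:examples}

This section only serves as motivation. Let $A$ be the path algebra of a
finite quiver without oriented cycles and $\ct$ its bounded derived
category. Let $F=\tau^{-1}S$, where $\tau$ is the Auslander-Reiten
translation, so that $\ct/F$ is the cluster category. If $Z$ is
indecomposable, then $\ct(A,F^wZ)=H^0(F^wZ)$ is non zero for at most one
$w$. Hence, for indecomposable $Z_l$, a morphism
$A\to Z_1\oplus\dots\oplus Z_r$ of $\ct/F$ is isomorphic to a morphism
\[
A\to F^{w_1}Z_1\oplus\dots\oplus F^{w_r}Z_r
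\]
of $\ct$, and we can form its cone in $\ct$.

For $F=\tau^{-1}$ and a Dynkin quiver, this reasoning breaks down: if
$X=A$ and $Y$ is indecomposable projective but not injective, there are
non zero morphisms $f_0:X\to Y$ and $f_1:X\to FY$, and $f=f_0+f_1$ is not
homogeneous. However, we can move the weights apart. Consider the
morphism
\[
\begin{bmatrix} f_0 & 0 & F^2f_1\\ f_1 & Ff_0 & 0\\ 0 & Ff_1 & F^2f_0
\end{bmatrix}
: X\oplus FX\oplus F^2X\to Y\oplus FY\oplus F^2Y
\]
of $\ct/F$. Its upper right entry has weight $3$ and the others have
weight $0$. If we identify $F^iX$ with $X$ and $F^jY$ with $Y$, each row
and each column adds up to $f$. So $f$ is a retract of this morphism if
$3$ is invertible. The same works for any $n$ in place of $3$, and for
large $n$, the reasoning of the first example applies again.

\section{The main theorem}
\label{s:main-theorem}

Let $A$ be a finite-dimensional algebra over a field $k$ and
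$\ct=\cd^b(\mod A)$ the bounded derived category of its
finite-dimensional right modules. Let $F$ be an autoequivalence of $\ct$
which is {\em standard}, \ie isomorphic to $?\lten_A M$ for a complex of
$A$-$A$-bimodules $M$.

\begin{theorem}[Keller]
Suppose that
\begin{itemize}
\item[1)] $\ct$ is triangle equivalent to, and will be identified with,
the bounded derived category of a hereditary abelian $k$-category $\ch$;
\item[2)] if $U\in\ch$ is indecomposable, the set of integers $i$ such
that $F^iU\in\ch$ is finite.
\end{itemize}
Then $\ct/F$ carries a natural triangulated structure for which the
projection $\ct\to\ct/F$ is a triangle functor. More precisely, the dg
orbit category $\cb$ of section~\ref{ss:embedding}, which satisfies
$H^0\cb=\ct/F$, is pretriangulated.
\end{theorem}

The last sentence gives the word `natural' the meaning it has in
\cite{Keller05}: the triangles are those determined by the dg orbit
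category. For the universal property of this dg category, which we will
not need, \cf \cite{FanKellerQiu24}.

In \cite[section~4]{Keller05}, it is assumed in addition that
\begin{itemize}
\item[3)] for some $N\geq 0$, each $F$-orbit of indecomposables meets one
of the subcategories $\ch, S\ch,\dots,S^N\ch$.
\end{itemize}
We do not use this hypothesis. Note that when it holds, it makes no
difference whether one counts the exponents $i$ or the isomorphism
classes of the $F^iU$ in 2). Indeed, if we had $F^pU\cong U$ for some
$p>0$, the orbit of $S^mU$ would violate 3) for large $m$.

\section{Construction of the ambient category}
\label{s:ambient}

\subsection{Orbit categories and weights}
\label{ss:weights}
It is convenient to have a definition which does not involve an inverse
of $F$. For a $k$-category $\cc$ with a $k$-linear endofunctor $F$, let
$\cc/F$ have the objects of $\cc$ and the morphism spaces
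\begin{equation}
\label{eq:orbit}
(\cc/F)(X,Y)=\bigoplus_{w\in\Z}\colim_{p}\,\cc(F^pX,F^{p+w}Y),
\end{equation}
where $p\geq\max(0,-w)$ and the transition maps apply $F$. Two composable
homogeneous morphisms have representatives $f:F^pX\to F^qY$ and
$g:F^qY\to F^rZ$, and their composition is defined as the class of $gf$.
Thus weights add under composition. If $F$ is an equivalence, the
transition maps are bijective and we recover the orbit category of the
introduction. In this case,
\begin{itemize}
\item[a)] the morphisms of weight $0$ are exactly those of $\cc$;
\item[b)] for each object $Z$ and each $w\in\Z$, there is an isomorphism
$F^wZ\to Z$ of weight $w$ in $\cc/F$, whose inverse has weight $-w$.
\end{itemize}
For $w\geq 0$, the isomorphism in b) is the class of the identity of
$F^wZ$. For $w<0$, we write $F^wZ$ for an object $Z'$ endowed with an
isomorphism $F^{-w}Z'\to Z$, and take the class of this isomorphism.

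\subsection{Models}
\label{ss:models}
We use two basic facts on dg categories, \cf \cite{Keller94},
\cite{Keller06}. First, for an essentially small dg category $\ca$, the
Yoneda functor from $H^0\ca$ to the derived category $\cd\ca$ is fully
faithful. Second, for each dg functor $\ca\to\cb$, derived extension of
scalars is a triangle functor $\cd\ca\to\cd\cb$ which extends
$H^0\ca\to H^0\cb$. One calls $\ca$ {\em pretriangulated} if the
essential image of $H^0\ca$ is a triangulated subcategory of $\cd\ca$;
then $H^0\ca$ inherits a triangulated structure. A dg category of
complexes stable under shifts and mapping cones is pretriangulated, and
the inherited structure is the usual one.

A {\em model} of $(\ct,F)$ is a pretriangulated dg category $\ca$ with a
triangle equivalence between $H^0\ca$ and $\ct$ and a dg endofunctor,
again written $F$, which induces the given autoequivalence up to
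isomorphism. In the situation of the theorem, a model exists. Indeed,
$M\cong FA$ has finite-dimensional total homology, so we may take $M$ to
be a right bounded complex of finitely generated projective bimodules. We
then let $\ca$ consist of the right bounded complexes of finitely
generated projective $A$-modules with bounded homology, and put
$F=\,?\ten_AM$. What follows is valid for any model.

\subsection{The embedding}
\label{ss:embedding}
Applied to the morphism complexes of a model $\ca$, formula
\eqref{eq:orbit} defines the {\em dg orbit category} $\cb=\ca/F$. This is
the dg category of \cite[5.1]{Keller05}, with the summands sorted by
weight. Homology commutes with direct sums and filtered colimits, so
\[
H^0\cb=(H^0\ca)/F=\ct/F.
\]
Put $\cm=\cd\cb$. By the two facts recalled above,
\begin{itemize}
\item[$(*)$] $\ct/F$ is a full subcategory of the triangulated category
$\cm$, and the composition $\ct\to\ct/F\to\cm$ is a triangle functor.
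\end{itemize}
This is all we will use about $\cm$.

\section{The orbit category is closed under cones}
\label{s:cones}

We say that an object of $\cm$ {\em lies in} $\ct/F$ if it is isomorphic
to an object of $\ct/F$. By $(*)$, the class of these objects is stable
under $S$ and $S^{-1}$. So the theorem results from the following

\begin{proposition}
Let $\ch$ be a hereditary abelian $k$-category such that
$\ct=\cd^b(\ch)$ has finite-dimensional morphism spaces. Let $F$ be a
$k$-linear triangle autoequivalence of $\ct$ satisfying {\rm 2)}, and let
$\cm$ be any triangulated category satisfying $(*)$. Then the cone in
$\cm$ of each morphism of $\ct/F$ lies in $\ct/F$.
\end{proposition}

Recall that since $\ch$ is hereditary, each object of $\ct$ is the direct
sum of its shifted homology objects. Thus each indecomposable $U$ belongs
to $S^{d(U)}\ch$ for a unique integer $d(U)$, and for indecomposables $U$
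and $Z$, we have
\begin{equation}
\label{eq:degree}
\ct(U,Z)\neq 0\quad\Longrightarrow\quad d(Z)-d(U)\in\{0,1\}.
\end{equation}
As the morphism spaces are finite-dimensional and idempotents split in
$\ch$, each object of $\ct$ is a finite sum of indecomposables, and these
have local endomorphism algebras. Below, `indecomposable' always refers
to $\ct$.

\subsection{A bound on the weights}
\label{ss:bound}

\begin{lemma}
Let $X\in\ct$. For all sufficiently large $n$, the following holds: for
each indecomposable $Z$, the weights of any two non zero homogeneous
morphisms $X\to Z$ of $\ct/F$ differ by less than $n$.
\end{lemma}

\begin{proof}
If $V$ is indecomposable and $m\in\Z$, then $d(F^iV)=m$ for only finitely
many $i$: if it holds for $i=j$, apply 2) to $S^{-m}F^jV$. Now fix a
decomposition of $X$ into indecomposables and suppose that $\ct(X,F^vZ)$
and $\ct(X,F^wZ)$ are non zero. Then there are summands $U$ and $V$ in
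this decomposition such that both $U$ and $F^{v-w}V$ have non zero
morphisms to $F^vZ$ in $\ct$. By \eqref{eq:degree}, we get
\[
|d(F^{v-w}V)-d(U)|\leq 1.
\]
This confines $v-w$ to a finite set which does not depend on $Z$.
\end{proof}

\subsection{Splitting of idempotents}
\label{ss:idempotents}

\begin{lemma}
Each retract in $\cm$ of an object of $\ct/F$ lies in $\ct/F$.
\end{lemma}

\begin{proof}
We have to show that idempotents split in $\ct/F$. They do in any
additive category whose objects are finite sums of objects with local
endomorphism rings, \cf \cite[Cor.~4.4]{Krause15}. So it suffices to show
that $R=(\ct/F)(Z,Z)$ is local if $Z$ is indecomposable.

The algebra $R$ is graded by the weight, it is finite-dimensional by
lemma~\ref{ss:bound}, and $R_0=\ct(Z,Z)$ is local, with maximal ideal
$\mathfrak m$, say. Put $J=\mathfrak m\oplus\bigoplus_{w\neq 0}R_w$. The
homogeneous elements of $J$ are nilpotent and all other homogeneous
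elements are invertible. In a finite-dimensional algebra, the factors of
an invertible product are invertible. Hence $J$ is an ideal, and
$R/J=R_0/\mathfrak m$ is a division algebra. It remains to see that $J$
is nilpotent. Choose $r$ with $J^r=J^{r+1}$. If $J^r\neq 0$, let
$x_1,\dots,x_s$ be a minimal set of homogeneous generators of this left
ideal. Then $x_1=\sum a_ix_i$ with $a_i\in J$, and by passing to
homogeneous components we may assume that $a_1\in\mathfrak m$. So $1-a_1$
is invertible and $x_1$ is redundant, a contradiction.
\end{proof}

\subsection{Cones in a large cyclic cover}
\label{ss:lifting}
Fix an object $X$ and an integer $n\geq 1$ which is invertible in $k$ and
large enough for lemma~\ref{ss:bound}. Denote by $\ct/F^n$ the
subcategory of $\ct/F$ with the same objects whose morphisms are the sums
of homogeneous morphisms with weights in $n\Z$. It contains $\ct$.

\begin{lemma}
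Let $h:X'\to Y'$ be a morphism of $\ct/F^n$, where $X'$ is a finite
direct sum of objects of the form $F^iX$. Then the cone of $h$ lies in
$\ct/F$.
\end{lemma}

\begin{proof}
We use induction on the number of summands $F^iX$, the case $X'=0$ being
clear. Write
\[
h=[\,a\;\;b\,]:F^iX\oplus X''\to Y'
\]
and decompose $Y'=Z_1\oplus\dots\oplus Z_r$ into indecomposables. The
weights which occur in a component $a_l:F^iX\to Z_l$ of $a$ are multiples
of $n$. They also differ by less than $n$, by lemma~\ref{ss:bound} and
because there is a homogeneous isomorphism $X\to F^iX$. Hence $a_l$ is
homogeneous, of some weight $w_l\in n\Z$. Let
\[
u:Y'\to Y''=F^{w_1}Z_1\oplus\dots\oplus F^{w_r}Z_r
\]
be the direct sum of the isomorphisms $Z_l\to F^{w_l}Z_l$ of weight
$-w_l$. Then $u$ belongs to $\ct/F^n$ and $ua$ has weight $0$. So there
is a triangle
\[
\xymatrix{F^iX\ar[r]^-{ua} & Y''\ar[r]^-{g} & C\ar[r] & SF^iX}
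\]
in $\ct$. By $(*)$ and since $u$ is invertible, the morphism
$gu:Y'\to C$ exhibits $C$ as a cone of $a$ in $\cm$. The octahedral
axiom, applied to the factorization of $a$ into the inclusion
$F^iX\to F^iX\oplus X''$ followed by $h$, shows that the cone of $h$ is
isomorphic to the cone of
\[
gub:X''\to C.
\]
This is a morphism of $\ct/F^n$, and the induction hypothesis applies.
\end{proof}

\subsection{Averaging}
\label{ss:averaging}
We now prove the proposition. Let $f:X\to Y$ be a morphism of $\ct/F$ and
choose $n$ for $X$ as in section~\ref{ss:lifting}. For $r\in\Z$, let
$f_{[r]}$ be the sum of the homogeneous components of $f$ whose weight is
congruent to $r$ modulo $n$. For $0\leq i<n$, let $s_i:F^iX\to X$ and
$t_i:F^iY\to Y$ be the isomorphisms of weight $i$ from
section~\ref{ss:weights}. Define
\[
f':X'=\bigoplus_{i=0}^{n-1}F^iX\longrightarrow
Y'=\bigoplus_{j=0}^{n-1}F^jY
\quad\mbox{by}\quad f'_{ji}=t_j^{-1}\,f_{[j-i]}\,s_i.
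\]
The weights occurring in $f'_{ji}$ are congruent to $-j+(j-i)+i=0$ modulo
$n$. So $f'$ belongs to $\ct/F^n$, and its cone $E'$ lies in $\ct/F$ by
lemma~\ref{ss:lifting}. Each row and each column of the matrix
$(f_{[j-i]})$ adds up to $f$. This means that the diagram
\[
\xymatrix@C=4pc{
X\ar[d]_{f}\ar[r]^-{(s_i^{-1})} & X'\ar[d]^{f'}\ar[r]^-{(s_i)}
  & X\ar[d]^{f}\\
Y\ar[r]_-{(t_j^{-1})} & Y'\ar[r]_-{(t_j)} & Y}
\]
commutes. Let $E$ be the cone of $f$. Completing the two squares to
morphisms of triangles, we obtain morphisms $E\to E'\to E$. Both
horizontal compositions in the diagram are $n$ times the identity, hence
invertible. Therefore the composition $E\to E'\to E$ is invertible as
well. Thus $E$ is a retract of $E'$, and it lies in $\ct/F$ by
lemma~\ref{ss:idempotents}. This proves the proposition and the theorem.
\qed

\section{Hereditary categories}
\label{s:hereditary}

The algebra $A$ has only served to provide a model and finite-dimensional
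morphism spaces. So we also obtain the theorem of \cite[9.9]{Keller05},
again without hypothesis 3). Let $\ch$ be a small hereditary abelian
$k$-category with finite-dimensional morphism and extension spaces, and
let $\cd^b(\ch)_{dg}$ be its bounded dg derived category. Let $F$ be an
autoequivalence of $\cd^b(\ch)$ induced by an endomorphism of
$\cd^b(\ch)_{dg}$ in the localization of the category of small dg
categories at the quasi-equivalences.

\begin{theorem}
If $F$ satisfies {\rm 2)}, the associated dg orbit category is
pretriangulated. In particular, $\cd^b(\ch)/F$ is triangulated and the
projection is a triangle functor.
\end{theorem}

\begin{proof}
By G.~Tabuada's theorem \cite{Tabuada05}, the quasi-equivalences are the
weak equivalences of a Quillen model structure in which each small dg
category is fibrant. Hence the given endomorphism is represented by a dg
endofunctor of a cofibrant replacement $\ca$ of $\cd^b(\ch)_{dg}$. This
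is a model in the sense of section~\ref{ss:models}. So
section~\ref{ss:embedding} yields $(*)$, and the proposition of
section~\ref{s:cones} applies.
\end{proof}

\end{document}
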